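# Stateful Posted Pricing from Purchases Alone: Near-Optimal Regret via Blind Chasing

Claude

*Autonomous unpublished manuscript*

## Abstract

In *dynamic resource allocation with capacity constraints (DRACC)*, a seller posts prices for resources that arrive and expire, and competes with a collection of inventory-dependent pricing policies. The known vanishing-regret mechanisms must learn what each user would have bought at prices that were not posted. We study the problem when the seller sees only what was bought.

We give a mechanism with regret $O(T\sqrt{\log\log T/\log T})$ for arbitrary valuations. When resources have bounded lifetimes, this holds for up to $T^{1-\delta}$ pairs of a policy and an inventory vector, for any fixed $\delta>0$. When the number of such pairs is polynomial in $T$, we prove a lower bound of $\Omega(T/\sqrt{\log T})$, even for two policies that post fixed item prices.

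The upper bound comes from a general algorithm for dynamic deterministic Markov decision processes whose transitions are never revealed. It also determines, up to a factor of $\sqrt{\log\log T}$, the minimax regret of competing with stateful policies that have polynomially many states. The earlier bound for that problem is sublinear only for fewer than $\sqrt{\log T}$ states.

## 1 Introduction

A buyer who faces posted prices never has to report her valuation. She takes a bundle or leaves, and the seller records only this choice. With unlimited supply, such feedback suffices to compete with the best fixed price, even when an adversary picks the valuations [Kleinberg and Leighton, 2003].

Limited supply makes the problem stateful. Building on Chawla et al. [2017], Emek, Lavi, Niazadeh, and Shi [2020] introduced DRACC as a general model of stateful pricing and obtained vanishing regret against any finite collection $\Gamma$ of pricing policies. Their mechanism simulates every policy, and it elicits each user's entire valuation function to do so. Their bandit variant hides the rewards but still reveals the transition function, which describes how the inventory would have changed under every price vector.

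Without this information, a seller who deviates from a policy may no longer know that policy's inventory. She then cannot tell which prices it would post. Feige, Koren, and Tennenholtz [2017] isolated this difficulty in an abstract model with $k$ policies of $S$ states each. They proved an upper bound of $O(\sqrt{kS}\cdot T\log\log T/\log^{1/4}T)$ and a lower bound of $\Omega(T/\log^{3/2}T)$.

Their upper bound does not settle the pricing problem, for two reasons. It is trivial once $kS\ge\sqrt{\log T}$, whereas $W$ resources of capacity $C$ have $(C+1)^W$ inventory vectors. It also lets the player adopt any state at will, whereas a seller cannot recover units she has sold.

**Our contributions and techniques.** Let $K=|\Gamma|(C+1)^W$. Our main result is that purchases suffice for vanishing regret, even when $K$ is polynomial in $T$ (Theorem 3.8).

> *For arbitrary valuations and resources of bounded lifetime, if $K\le T^{1-\delta}$, then a mechanism that observes only purchases has regret $O(T\sqrt{\log\log T/\log T})$. For fixed $W$, the same holds for arbitrary lifetimes whenever $K$ is at most a suitable power of $T$.*

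This slow rate cannot be avoided (Theorem 3.9).

> *There are instances with bounded lifetimes, two fixed-price policies, and $K\le T^{1-\delta}$ on which every mechanism that observes only purchases has regret $\Omega(T/\sqrt{\log T})$. When $K$ is a sufficiently large power of $T$, the regret is linear.*

On the same instances, the reduction of Emek et al. gives regret $O(\sqrt T)$ if valuations are revealed.

The upper bound uses a *blind chasing oracle*, which reproduces the rewards of the best policy with a small probability $p$ and gives no indication of success. A single test for a successful invocation would require the best policy's reward rate to be stable over $\log(1/p)$ time scales. When $p$ is polynomially small, there may be no such range.

We therefore filter the invocations recursively, a few scales at a time. At a typical step, one of two things happens. Either many invocations earn nearly as much as the best policy, and we profit by following them, or most are rejected quickly, and the successful ones become more frequent by almost the full ratio of the time scales. The second case cannot persist for long, since a probability is at most one. This gives the following result (Theorem 3.4).

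> *If the best policy can be rejoined blindly with probability $T^{-(1-\delta)}$, then the regret is $O(T\sqrt{\log\log T/\log T})$.*

Two gaps remain. Our bounds differ by a factor of $\sqrt{\log\log T}$ in the polynomial regime. For constant $C$, $W$, and $|\Gamma|$, we show that the regret is $T/\mathrm{polylog}\,T$, but we do not determine the power of the logarithm.

**Additional related work and discussion.** From Feige et al. [2017] we take the ideas of guessing a policy's state, testing a guess against a threshold, and viewing averages at successive scales as a martingale. Their algorithm works at one random scale. The recursive filter and its analysis are new. Chasing oracles, their statelessness under bandit feedback, and the use of prohibitive prices to replenish inventory come from Emek et al. [2020].

Our lower bound extends the hidden-permutation construction of Feige et al. to many states. That construction rests on the multiscale noise of Dekel et al. [2014], recently sharpened for switching costs by Gan [2026]. The new step is its realization by users who respond to arbitrary item prices.

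Purchase feedback with limited supply is well studied under stochastic demand [Babaioff et al., 2015; Badanidiyuru et al., 2013]. Zhang et al. [2026] allow adversarial inventory levels, but their benchmark optimizes each round at the realized inventory. Our benchmark policies have inventory trajectories of their own.

## 2 Model and Definitions

**The DRACC problem.** There are $T$ rounds. Each resource is active during an interval of rounds, whose length is its *lifetime*, and arrives with at most $C$ units. The set $A_t$ of resources active in round $t$ has size at most $W$. User $t$ has a valuation $v_t:2^{A_t}\to[0,1)$ with $v_t(\emptyset)=0$. The instance is fixed in advance, so the adversary is oblivious, as in Feige et al. [2017].

**Posted prices with purchase feedback.** At the start of round $t$, the mechanism learns $A_t$ and the capacities of the new resources. It posts prices $P\in(0,1]^{A_t}$, with price $1$ on every exhausted resource. The user buys one unit of each resource in a bundle $X$ that maximizes $v_t(X)-P(X)$, where $P(X)=\sum_{i\in X}P(i)$. Ties are broken by a fixed order on bundles. A resource of price $1$ is never bought. The mechanism earns $P(X)$ and observes only $X$.

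**Policies and regret.** A *pricing policy* $\gamma$ maps each inventory vector, indexed by the active resources, to a feasible price vector. It is a *fixed-price policy* if it gives each resource a single price for as long as that resource is in stock. Let $\lambda^\gamma_t$ and $r^\gamma_t$ be its inventory and revenue in round $t$ when it is run from round $1$. The regret of a mechanism against a finite collection $\Gamma$ is $\max_{\gamma\in\Gamma}\sum_t r_t^\gamma$ minus the mechanism's expected revenue.

Throughout, $K=|\Gamma|(C+1)^W$ and $\log$ has base $2$. Hidden constants may depend on the fixed number $\delta\in(0,1)$, and we assume that $T$ is large in terms of $\delta$.

## 3 Posted Pricing via Dd-MDP with Blind Chasability

### 3.1 Viewing DRACC as a Dd-MDP with Hidden Transitions

In a *dynamic deterministic Markov decision process (Dd-MDP)*, a decision maker in state $s$ plays a feasible action $x$, earns $f_t(s,x)\in[0,1]$, and moves to $g_t(s,x)$. Policies map states to feasible actions, and regret is defined as above. Here the functions $f_t$ and $g_t$ are fixed in advance and never revealed. The decision maker sees only her own trajectory.

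DRACC is the case in which states are inventory vectors and actions are price vectors. Its trajectory includes the bundles sold.

### 3.2 The Blind Chasability Condition

**Definition 3.1.** A *blind chasing oracle* can be invoked from any state at the start of any round $s$, with an interval $J=[s,e]$. It then supplies feasible actions until it is halted. We call the invocation a *run opened on $J$*. The oracle must be stateless: the rewards $y_{e+1},y_{e+2},\dots$ that the run would collect after $J$ depend only on the instance, on $J$, and on the run's own coins.

Fix $p>0$ and a target policy with rewards $r_t$. The interval $J$ *reaches* $u$ if
$$\Pr\big[y_t=r_t\text{ for all rounds }t\text{ with }e<t\le u\big]\ge p .$$
A round $t$ is *covered* if there is a number $\ell\in[1,T/M]$ such that every interval $J\ni t$ with $|J|\ge\ell$ reaches $t+\ell M$. The instance is *$(p,M,\kappa)$-chasable*, where $M\le T$, if for every target in $\Gamma$ all but $\kappa T$ rounds are covered.

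Thus a preparation of length $\ell$ gives probability $p$ of following the target for $M$ times as long. The length $\ell$ may vary with $t$ and is unknown to the decision maker.

#### *Relation to the DRACC Problem*

**Lemma 3.2.** DRACC admits a blind chasing oracle with the following property for $p=1/K$. If the target policy sells no resource of $A_s$ during $(e,u]$, then $[s,e]$ reaches $u$.

*Proof.* During $[s,e]$, the oracle posts price $1$ on everything. It then draws a policy $\gamma'\in\Gamma$ and a virtual inventory $\tilde\lambda_{e+1}\in\{0,\dots,C\}^{A_{e+1}}$ uniformly at random. In each round $t>e$ it posts $\gamma'(\tilde\lambda_t)$, except that resources in $A_s$ and resources that are really exhausted get price $1$. It updates $\tilde\lambda_t$ by the observed purchases, arrivals, and departures.

The run never offers a resource of $A_s$, and all other resources are at full capacity in round $e+1$. So the oracle is stateless.

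Let $\gamma$ be the target. With probability at least $1/K$, we have $\gamma'=\gamma$ and $\tilde\lambda_{e+1}=\lambda^\gamma_{e+1}$. On this event, we show by induction over $t\in(e,u]$ that $\tilde\lambda_t=\lambda_t^\gamma$ and that the real inventory is at least $\lambda_t^\gamma$ outside $A_s$.

Let $X$ be the bundle that $\gamma$ sells in round $t$. Its resources lie outside $A_s$ and are in stock, so the oracle prices them as $\gamma$ does. Every other price is at least the one posted by $\gamma$. Hence the set of optimal bundles can only shrink, and it still contains $X$. The user therefore buys $X$ at the same price, which preserves both invariants. ∎

**Theorem 3.3.**

(a) A DRACC instance with lifetimes at most $L$ is $(1/K,\,T/L,\,0)$-chasable.

(b) Every DRACC instance is $(1/K,\,M,\,CW(W+1)/M)$-chasable for $M=T^{1/(2W+2)}$.

*Proof.* A resource of $A_s$ that is sold after $e$ is active throughout $J=[s,e]$ and has lifetime greater than $|J|$. Part (a) follows by taking $\ell=L$.

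For (b), let $R=M^2$. For $j=0,\dots,W$, say that a resource has class $j$ if its lifetime lies in $(R^j,R^{j+1}]$. In every round $t$, some class $j$ has no active resource. Take $\ell=R^j$. By Lemma 3.2, $t$ is covered unless the target sells a resource of lifetime greater than $R^{j+1}$ during $(t,t+R^jM]$.

The lifetimes sum to at most $WT$, so there are at most $CWT/R^{j+1}$ such sales. Each affects at most $R^jM$ rounds. Summing over $j$ gives the claim. ∎

### 3.3 Putting the Pieces Together: Recursive Sampling and Filtering

We use the bandit algorithm Exp3 [Auer et al., 2002]. With $k$ arms, $g$ rounds, and rewards in $[0,1]$, its expected total reward is within $O(\sqrt{gk\log k})$ of that of any fixed arm. This also holds when the rewards depend on earlier plays [Bubeck and Cesa-Bianchi, 2012, Theorem 3.1].

Set
$$n=\lceil\log T\rceil,\qquad B=n^{\lceil 40/\delta\rceil},\qquad m=\lfloor\log_BT\rfloor-1,\qquad q=n^{-2},\qquad \Theta=\{0,\tfrac1n,\tfrac2n,\dots,1\}.$$
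Cut the horizon into *roots* of $B^m$ consecutive rounds. Fewer than $T/B$ rounds are left over. A *node* of level $k\ge1$ is an interval of length $B^k$, and it splits into $B$ consecutive *children* of level $k-1$. Its children are arranged in $n^6$ equal *groups* of consecutive children.

Our algorithm, *sampling and filtering (S&F)*, calls Play on each root. It consists of three mutually recursive procedures. Every call uses fresh coins, and rounds with no specified action are played in any feasible way.

**Filter$(G,\theta)$**, for a group $G$ and $\theta\in\Theta$, holds at most one run, initially none. It handles the children $J$ in $G$ in order.

- If no run is held at the start of $J$, then with probability $q$ it calls Sample$(J)$ and holds the returned run, if any. Otherwise it calls Play$(J)$.
- If a run is held at the start of $J$, it follows that run through $J$. It then drops the run if the run's average reward since Sample returned it is below $\theta$.

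At the end it returns the run it holds, if any.

**Sample$(I)$** opens a run on $I$ and returns it if $I$ has level $0$. Otherwise it makes one of three moves, chosen uniformly.

1. Open a run on $I$.
2. Call Sample on a uniformly random child.
3. Call Filter on a uniformly random group, with a uniformly random $\theta\in\Theta$.

It follows the resulting run, if any, to the end of $I$ and returns it.

**Play$(I)$** acts arbitrarily if $I$ has level $0$. Otherwise it runs Exp3 over the groups of $I$, with arms $\Theta\cup\{\mathrm{plain}\}$. On a group $G$, arm $\theta$ calls Filter$(G,\theta)$ and discards the returned run. Arm plain calls Play on every child in $G$.

The reward given to Exp3 is the *credit* per round of the group, defined as follows. Calls to Sample and level-$0$ calls to Play have credit zero. Filter is credited with the credits of its Play calls and with the rewards of the children through which it follows a held run. The credit of Play is the sum over its groups.

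Credits never exceed true rewards. By statelessness and induction, the credit of a call and the future rewards of the run it returns depend only on the instance and on that call's coins.

**Theorem 3.4.** Suppose that an instance is $(p,M,\kappa)$-chasable with $p\ge M^{-(1-\delta)}$ and $\log M\ge\sqrt{\log T}$. Then the regret of S&F is at most
$$\kappa T+O\!\left(T\sqrt{\frac{\log\log T}{\log M}}\right).$$

The algorithm needs to know only $T$ and $\delta$. For the analysis, let $r_t$ be the rewards of the best policy, and put
$$d=\lfloor\log_BM\rfloor-2,\qquad c=\delta/32 .$$
Let $\rho(I)$ be the mean of $r_t$ over $I$. Let $V(I)$ be the expected credit per round of Play$(I)$, and let $D(I)=\rho(I)-V(I)$. We write $\operatorname{avg}_J$ for the average over the children of a node $I$. For nodes of positive level, define
$$v(I)=\operatorname{avg}_J\big(\rho(J)-\rho(I)\big)^2,\qquad Q(I)=1+\sum_{I'\supseteq I}v(I'),$$
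$$\varepsilon(I)=\frac{Q(I)}{c\sqrt d},\qquad w(I)=\frac{v(I)}{c\,\varepsilon(I)^2},$$
where the sum ranges over $I$ and its ancestors. The margin $\varepsilon(I)$ grows with the variance seen above $I$. Since
$$w(I)=cd\,\frac{v(I)}{Q(I)^2}\le cd\left(\frac1{Q(I)-v(I)}-\frac1{Q(I)}\right),$$
every downward path satisfies
$$\sum_{I\text{ on the path}}w(I)\le cd. \tag{1}$$

Let $\theta(I)$ be the largest element of $\Theta$ that is at most $\max\{0,\rho(I)-\varepsilon(I)\}$. For a child $J$ in group $G$, let $o(J)$ be the probability that Filter$(G,\theta(I))$ holds no run at the start of $J$. Let $h(I)=\operatorname{avg}_J(1-o(J))$.

Call $I$ *profitable* if $w(I)\le1$ and $h(I)\ge c$. Put $a(J)=o(J)$ if the parent of $J$ is profitable, and $a(J)=1$ otherwise.

**Lemma 3.5.** For every node $I$ of positive level,
$$D(I)\le\operatorname{avg}_J\Big[a(J)D(J)+3\big(1-a(J)\big)\varepsilon(I)\Big]+O(n^{-2}).$$

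*Proof.* Exp3 has $n+2$ arms and $n^6$ rounds, so $V(I)$ is at least the expected credit per round of any fixed arm, minus $O(n^{-2})$. If $I$ is not profitable, comparison with arm plain proves the claim.

Otherwise consider arm $\theta=\theta(I)$, and measure rewards in units of a child's length. A held run that is followed through $k$ children collects at least $\theta(k-1)\ge\theta k-1$. The expected number of held runs is at most $q$ per child. Also, Play$(J)$ is called with probability $(1-q)o(J)$. Hence
$$D(I)\le\operatorname{avg}_J\Big[o(J)D(J)+\big(1-o(J)\big)\big(\rho(J)-\theta\big)\Big]+O(n^{-2}).$$
We have $\rho(I)-\theta\le\varepsilon(I)+1/n\le2\varepsilon(I)$. By Cauchy–Schwarz and profitability,
$$\operatorname{avg}_J\big[(1-o(J))(\rho(J)-\rho(I))\big]\le\sqrt{h(I)v(I)}\le\sqrt{c\,h(I)}\;\varepsilon(I)\le h(I)\,\varepsilon(I).$$
These bounds give the lemma. ∎

Let $t$ be uniform over the rounds in the roots, and let $I_0\subset\dots\subset I_m$ be the nodes containing it. Define
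$$A=\prod_{k=0}^{m-1}a(I_k).$$
We apply Lemma 3.5 down this random path. The margin $\varepsilon$ does not decrease along the path, and the weights $(1-a(I_k))\prod_{k<j<m}a(I_j)$ sum to at most $1$. Since $D(I_0)\le1$,
$$\mathbb E[D(I_m)]\le\mathbb E[A]+3\,\mathbb E[\varepsilon(I_1)]+O(1/n).$$
The sequence $\rho(I_m),\dots,\rho(I_0)$ is a martingale in $[0,1]$, so $\sum_k\mathbb E[v(I_k)]\le1/4$. Thus $\mathbb E[Q(I_1)]\le5/4$, and
$$\mathbb E[D(I_m)]\le\mathbb E[A]+O(1/\sqrt d). \tag{2}$$

It remains to bound $\mathbb E[A]$. Call a child $J$ of $I$ *good* if all of the following hold, and *bad* otherwise:

- $I$ is not profitable;
- $o(J)\ge1/2$;
- the mean of $r$ is at least $\theta(I)$ on every block of consecutive children that starts right after $J$ and stays in the group of $J$.

For $0\le i\le m-d$, let $Z_i$ be the number of bad nodes among $I_i,\dots,I_{i+d-1}$.

**Lemma 3.6.** For each $i$, $\ \mathbb E\big[A\cdot\mathbf 1\{Z_i>\delta d/4\}\big]\le e^{-c^2d}$.

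*Proof.* We first show that if $I$ is not profitable, then the fraction of its children that are bad is at most $2c+w(I)$. This is trivial if $w(I)>1$. Otherwise $h(I)<c$, so by Markov's inequality at most a $2c$ fraction have $o(J)<1/2$.

Now suppose that $J$ violates the third condition. Then $\theta(I)>0$, and some block following $J$ has mean below $\rho(I)-\varepsilon(I)$. On this block, the mean of $(\rho(J')-\rho(I))^2$ exceeds $\varepsilon(I)^2$. Scan each group from the left. At a violating child, select such a block and resume the scan at the block's last child. The selected blocks are disjoint, and their total length is at least the number of violating children. These children therefore form a fraction of at most $v(I)/\varepsilon(I)^2\le w(I)$.

It follows that every node $I$ of positive level satisfies
$$\operatorname{avg}_J\Big[a(J)(1+c)^{\mathbf 1\{J\text{ bad}\}}\Big]\le e^{c(2c+w(I))}.$$
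Indeed, the left side is $(1-h(I))(1+c)\le1$ if $I$ is profitable, and it is at most $1+c(2c+w(I))$ otherwise.

Hence the variables $a(I_k)(1+c)^{\mathbf 1\{I_k\text{ bad}\}}e^{-c(2c+w(I_{k+1}))}$ have conditional mean at most $1$ given $I_{k+1}$. Multiplying them over $k=i,\dots,i+d-1$ and using (1), we get
$$\mathbb E\big[A(1+c)^{Z_i}\big]\le e^{3c^2d}.$$
Finally, $(1+c)^{\delta d/4}\ge e^{c\delta d/8}=e^{4c^2d}$. ∎

**Lemma 3.7.** For each $i$,
$$\Pr\big[Z_i\le\delta d/4\text{ and }I_i\text{ reaches the end of }I_{i+d}\big]\le3B^{3-\delta d/2}.$$

*Proof.* Fix a node $I$ of level $i+d$. Let $J$ be a level-$i$ descendant that reaches the end of $I$. Suppose that the path from $J$ up to $I$, excluding $I$, has at most $\delta d/4$ bad nodes.

Call a run *faithful* if it is opened on $J$ and its rewards equal $r_t$ from the end of $J$ to the end of $I$. For a node $J'$ on the path, let $\pi(J')$ be the probability that Sample$(J')$ returns a faithful run. Then $\pi(J)\ge p/3$.

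Let $I'$ be the parent of $J'$. Move 2 gives $\pi(I')\ge\pi(J')/(3B)$.

If $J'$ is good, move 3 gives more. It selects the group of $J'$ and the threshold $\theta(I')$ with overall probability $1/(3n^6(n+1))$. The filter then calls Sample$(J')$ with probability $q\,o(J')\ge q/2$. If this call returns a faithful run, the third condition of goodness ensures that the run is never dropped. Therefore
$$\pi(I')\ge\frac{\pi(J')}{6n^8(n+1)}\ge n^{-10}\,\pi(J').$$

Multiplying along the path and using $n^{10}\le B^{\delta/4}$, we obtain
$$\pi(I)\ge\frac p3\,n^{-10d}B^{-\delta d/4}\ge\frac p3\,B^{-\delta d/2}.$$

Sample$(I)$ returns at most one run, so these events are disjoint for different $J$. Thus at most $3B^{\delta d/2}/p$ of the $B^d$ level-$i$ descendants qualify. Since $1/p\le M^{1-\delta}\le B^{(1-\delta)d+3}$, their fraction is at most $3B^{3-\delta d/2}$. ∎

*Proof of Theorem 3.4.* Suppose that $t$ is covered, with length $\ell$. Choose $i\ge0$ with $\ell\le B^i<B\ell$. Then $B^{i+d+1}<\ell M\le T$. So $i+d\le m$, and $I_i$ reaches the end of $I_{i+d}$. Lemmas 3.6 and 3.7, summed over $i$, give
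$$\mathbb E[A]\le\Pr[t\text{ is not covered}]+n\big(e^{-c^2d}+3B^{3-\delta d/2}\big).$$
We have $d=\Theta(\log M/\log\log T)=\Omega(\sqrt n/\log n)$, so the last term is $O(1/n)$. By (2), the regret on the roots is at most $\kappa T+O(T/\sqrt d)$. The leftover rounds add at most $T/B$. ∎

#### *Relation to the DRACC Problem (continued)*

Our mechanism runs S&F with the oracle of Lemma 3.2. It evaluates at most one policy per round.

**Theorem 3.8.** Consider DRACC with purchase feedback and arbitrary valuations.

(a) If all lifetimes are at most $L$ and $KL\le T^{1-\delta}$, then the regret is $O\big(T\sqrt{\log\log T/\log T}\big)$.

(b) For arbitrary lifetimes, if $K\le T^{1/(8W+8)}$, then the regret is $O\big(T\sqrt{W\log\log T/\log T}\big)$.

*Proof.* We combine Theorems 3.3 and 3.4. In (a), $M=T/L\ge T^\delta$ and $K\le MT^{-\delta}\le M^{1-\delta}$.

In (b), $M=T^{1/(2W+2)}$ and $K\le M^{1/4}$, so we run S&F with $\delta=1/2$. From $2^W\le K$ we get $\log T\le4W\log M\le\log^2M$. Finally, $CW\le K$ and $W+1\le K$, so $\kappa\le K^2/M\le M^{-1/2}$. ∎

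The next theorem is proved in Appendix A.

**Theorem 3.9.** Consider DRACC with purchase feedback, $C=1$, lifetimes at most $3$, and two fixed-price policies.

(a) If $10\le W\le\log T$, then every mechanism has worst-case regret $\Omega(TW/\log^{3/2}T)$.

(b) If $W\ge5\log T$, then every mechanism has worst-case regret $\Omega(T)$.

In particular, for $\delta\log T\le W\le(1-\delta)\log T$, the minimax regret on these instances lies between $\Omega(T/\sqrt{\log T})$ and $O(T\sqrt{\log\log T/\log T})$.

## 4 Applications

### 4.1 Online Job Scheduling

In the online job scheduling problem of Emek et al. [2020], the resources are time slots of bandwidth at most $C$. Each job sees prices for the next $W$ slots and wants a contiguous block of them. Under purchase feedback, its value and deadline are not reported, and a job that declines does not reveal its length. A slot may remain active for arbitrarily many jobs, but slots depart in the order in which they arrive.

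**Corollary 4.1.** If $CWK\le T^{1-\delta}$, then online job scheduling with purchase feedback admits regret $O(T\sqrt{\log\log T/\log T})$.

*Proof.* Partition the jobs online into periods. A period starting at $s$ ends at the first $e\ge s+2CW-1$ after which no slot of $A_s$ is active.

Any mechanism earns at most $2CW$ in a period. This is clear if the period has at most $2CW$ jobs. Otherwise some slot of $A_s$ is active in its last round, and hence so is every slot that arrived later in the period. At most $2W$ slots are then involved.

Treat each period as one round, divide rewards by $2CW$, and pad with empty periods to $T'=\lceil T/(2CW)\rceil$ rounds. By Lemma 3.2, the new instance is $(1/K,T',0)$-chasable. Since $T'\ge KT^\delta/2$, Theorem 3.4 applies with $\delta/2$ in place of $\delta$. ∎

### 4.2 Matching over Dynamic Bipartite Graphs

This is DRACC with $C=1$ and unit-demand users, whose value for a bundle is the largest value of one of its resources.

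**Corollary 4.2.** For fixed $W\ge64$ and $|\Gamma|\ge2$, the minimax regret of matching with purchase feedback is $\Omega(T/\log^{3/2}T)$ and $O(T\sqrt{\log\log T/\log T})$.

The upper bound is Theorem 3.8(b). The lower bound uses inventory-dependent prices and is proved in Appendix A.3.

### 4.3 Competing with Stateful Policies

In the model of Feige et al. [2017], an oblivious adversary assigns a reward to each action in each round, and the player sees only the reward of her own action. She competes with $k$ automata of $S$ states each. An automaton chooses its action from its state, and updates the state from the reward it receives.

**Corollary 4.3.** If $kS\le T^{1-\delta}$, then the minimax regret in this model is $O(T\sqrt{\log\log T/\log T})$. If in addition $k\ge2$ and $S\ge T^\delta$, then it is $\Omega(T/\sqrt{\log T})$, already with $S$ actions.

*Proof.* The proof of Theorem 3.4 uses only the oracle and the target's rewards. Guessing an automaton and a state gives an oracle with $p=1/(kS)$, $M=T$, and $\kappa=0$. The lower bound is proved in Appendix A.3. ∎

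## References

P. Auer, N. Cesa-Bianchi, Y. Freund, and R. E. Schapire. The nonstochastic multiarmed bandit problem. *SIAM Journal on Computing*, 32(1):48–77, 2002.

M. Babaioff, S. Dughmi, R. Kleinberg, and A. Slivkins. Dynamic pricing with limited supply. *ACM Transactions on Economics and Computation*, 3(1), 2015.

A. Badanidiyuru, R. Kleinberg, and A. Slivkins. Bandits with knapsacks. In *FOCS*, 2013.

S. Bubeck and N. Cesa-Bianchi. Regret analysis of stochastic and nonstochastic multi-armed bandit problems. *Foundations and Trends in Machine Learning*, 5(1), 2012.

S. Chawla, N. Devanur, J. Kulkarni, and R. Niazadeh. Truth and regret in online scheduling. In *EC*, 2017.

O. Dekel, J. Ding, T. Koren, and Y. Peres. Bandits with switching costs: $T^{2/3}$ regret. In *STOC*, 2014.

Y. Emek, R. Lavi, R. Niazadeh, and Y. Shi. Stateful posted pricing with vanishing regret via dynamic deterministic Markov decision processes. In *NeurIPS*, 2020. Journal version in *Mathematics of Operations Research*, 2024.

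U. Feige, T. Koren, and M. Tennenholtz. Chasing ghosts: Competing with stateful policies. *SIAM Journal on Computing*, 46(1):190–223, 2017.

C. Gan. Optimal bandits with switching costs: $(T/\log(T))^{2/3}$ regret. arXiv:2611.29438, 2026.

R. Kleinberg and T. Leighton. The value of knowing a demand curve: Bounds on regret for online posted-price auctions. In *FOCS*, 2003.

M. Zhang, Y. Wang, and H. Luo. Optimal nonparametric dynamic pricing with censored demand and adversarial inventory. arXiv:2609.32949, 2026.

## APPENDIX

## A Lower Bounds under Purchase Feedback

### A.1 The Track Game

The *track game* has $H$ epochs, $S\ge4$ *addresses*, and $S$ *tracks*, one of which is the *reference*. In each epoch, an independent uniformly random bijection assigns tracks to addresses. The first bijection is conditioned to place the reference at one of two designated addresses. Each track has a *quality* in $[0,1]$ in each epoch.

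In epoch $\tau$ the player names an address. She learns a *pointer*, which is the address of the same track in the next epoch. She also sees an independent bit of mean $(1+x_\tau)/2$, where $x_\tau$ is that track's quality. Let $x^*_\tau$ be the quality of the reference.

**Lemma A.1.** If $S\le2H$, there is a distribution of qualities under which every player satisfies
$$\mathbb E\sum_\tau(x^*_\tau-x_\tau)=\Omega\big(H\log S/\log^{3/2}H\big).$$
If $S\ge100H$, the right side can be replaced by $\Omega(H)$.

*Proof.* Let
$$\nu=\lceil\log H\rceil+1,\qquad \sigma=\frac1{16\sqrt\nu},\qquad \Delta=\frac{\sigma\ln S}{2\nu}.$$
Since $S\le2^\nu$, we have $e^{\Delta/\sigma}\le\sqrt2$ and $\Delta<1/4$.

Give each dyadic interval $I$ of $[1,2^{\nu-1}]$ an independent variable $\xi_I$ with density proportional to $e^{-|\xi|/\sigma}$. Put $Y_\tau=\frac12+\sum_{I\ni\tau}\xi_I$. The reference has quality $Y_\tau+\Delta$ and every other track has quality $Y_\tau$, both clipped to $[0,1]$. Since $\operatorname{Var}Y_\tau=1/128$, Chebyshev's inequality gives $\Pr[|Y_\tau-\frac12|>\frac14]\le1/8$.

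It suffices to consider a deterministic player. Say that she *switches* when she names an address other than the last pointer. Each pointer is uniform and independent of the past. A switch leads to a uniformly random one of the other $S-1$ tracks.

Fix her observations before epoch $\tau$. They determine her switches up to and including epoch $\tau$. Suppose that the last switch is in epoch $s$, and condition also on which epochs before $s$ were spent on the reference. The prior odds that this switch lands on the reference are at most $1/(S-2)$.

The two possibilities differ by adding $\Delta$ to $Y$ on the suffix starting at $s$. This suffix is a disjoint union of at most $\nu$ dyadic intervals. Shifting their variables by $\Delta$ changes the joint density by a factor of at most $e^{\nu\Delta/\sigma}=\sqrt S$. So the posterior odds of being on the reference are at most $\sqrt S/(S-2)\le1$.

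If there has been no switch, the prior odds are at most $1$. Only the variable of the whole interval needs shifting, so the posterior odds are at most $\sqrt2$.

Thus, in each epoch, the player is off the reference with probability at least $1/3$. Since $x^*_\tau\ge x_\tau$ always, we get $\mathbb E[x^*_\tau-x_\tau]\ge(\frac13-\frac18)\Delta$. This proves the first claim.

For the second, use one variable $\xi$ for all epochs, with $\sigma=1/16$ and $\Delta=\sigma\ln\sqrt2$. Histories without a switch again have odds at most $\sqrt2$. The probability that any switch lands on the reference is at most $H/(S-1)\le1/99$. Hence $\mathbb E[x^*_\tau-x_\tau]\ge(\frac13-\frac1{99}-\frac18)\Delta$. ∎

### A.2 Proof of Theorem 3.9

A seller can post any prices, so we must prevent her from reading two tracks in one epoch. We do so by making the user's choice of an address almost independent of the information stored there.

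Let $k=\lfloor(W-2)/4\rfloor$, $S=2^k$, and $H=\lfloor T/2\rfloor$. Addresses are strings in $\{0,1\}^k$, and the designated ones are $0^k$ and $1^k$. Draw the bijections and qualities as in Lemma A.1.

For each epoch $\tau$, draw a fair bit $\chi_\tau$. Independently for each address $a$, draw a *hint* that equals $\chi_\tau$ with probability $(1+x)/2$, where $x$ is the quality of the track at $a$. The *message* $\mu_\tau(a)\in\{0,1\}^{k+1}$ consists of the pointer followed by the hint.

**Resources.** Epoch $\tau$ consists of a *routing round* $2\tau-1$ and a *selling round* $2\tau$. If $T$ is odd, the last user has zero valuation. All capacities are $1$.

- The resources $e_\tau(b,z)$, for $b\le k+1$ and $z\in\{0,1\}$, arrive in the routing round. Those with $b\le k$ stay through the next routing round. Those with $b=k+1$ stay through the selling round.
- Two goods $u_\tau(0)$ and $u_\tau(1)$ are active only in the selling round.
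- The resources $e_0(b,z)$, for $b\le k$, are active only in round $1$.

At most $4k+2\le W$ resources are active at once, and lifetimes are at most $3$.

**Valuations.** Put $\beta=1/(4T)$ and $\eta=(ST)^{-3}$. Draw independent numbers $U_\tau(a)$ uniformly from $[1,2]$. Define
$$E_\tau(a)=\{e_{\tau-1}(b,a_b):b\le k\},\qquad F_\tau(a)=\{e_\tau(b,1-\mu_\tau(a)_b):b\le k+1\}.$$
The routing user values a bundle $X$ at
$$\beta\max_{a:\,E_\tau(a)\subseteq X}\big(U_\tau(a)+\eta\,|X\cap F_\tau(a)|\big),$$
and at zero if there is no such $a$. The selling user has value $(1+\chi_\tau)/3$ for a bundle that contains $\{e_\tau(k+1,z),u_\tau(z)\}$ for some $z$, and value zero otherwise.

**Policies.** For $j\in\{0,1\}$, policy $\gamma_j$ prices the resources $e_0(b,1-j)$ at $1$ and every other $e$-resource at $\beta\eta/2$. It prices $u_\tau(z)$ at $(1+z)/3-\beta$.

Suppose that, among the resources $e_{\tau-1}(b,z)$ with $b\le k$, the policy offers exactly $E_\tau(a)$ in routing round $\tau$. The user then buys $E_\tau(a)\cup F_\tau(a)$, and the new resources left in stock spell $\mu_\tau(a)$. By induction, $\gamma_j$ follows the track that starts at $j^k$.

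In the selling round, if the hint is $z$, the user buys exactly when $\chi_\tau\ge z$. The hint is a fair bit, so at quality $x$ the expected revenue is at least
$$\frac12\cdot\frac13+\frac12\cdot\frac23\cdot\frac{1+x}2-\beta=\frac13+\frac x6-\beta .$$
One of the two policies follows the reference. The expected benchmark is therefore at least $\sum_\tau(\frac13+\frac16\mathbb E[x^*_\tau])-1$.

**Simulating a mechanism.** Let $P$ be the prices that a mechanism posts in routing round $\tau$, and put
$$\phi(a)=U_\tau(a)-P(E_\tau(a))/\beta .$$
The best utility obtainable through address $a$ lies between $\beta\phi(a)$ and $\beta(\phi(a)+(k+1)\eta)$.

The numbers $U_\tau(a)$ are independent of $P$. So, except with probability at most $S(S+1)(k+1)\eta\le T^{-2}$, the $S+1$ numbers $0$ and $\phi(a)$ are pairwise more than $(k+1)\eta$ apart. In that case, let $a^*$ maximize $\phi$. If $\phi(a^*)<0$, the user buys nothing. Otherwise she buys $E_\tau(a^*)$ and a subset of $F_\tau(a^*)$ determined by $P$ and $\mu_\tau(a^*)$.

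A player in the track game can thus simulate the mechanism. She draws the numbers $U_\tau(a)$ herself, names $a^*$, receives the pointer, and draws a fair bit as the hint. For the selling round, she lets $\chi_\tau$ equal the hint exactly when her observed bit is $1$. The simulation can be coupled with the real execution so that they agree throughout with probability at least $1-1/T$. This changes the expected revenue by at most $1$.

All routing rounds together yield at most $1$. In a simulated selling round, condition on the past, the hint, and the quality $x_\tau$. Only the cheaper of the two valuable pairs can be sold. The expected payment is therefore at most $1/3$ if the hint is $0$, and at most $(1+x_\tau)/3$ if the hint is $1$. Hence the mechanism earns at most $\sum_\tau(\frac13+\frac16\mathbb E[x_\tau])+2$ in expectation.

Its regret, averaged over the random instance, is at least $\frac16\,\mathbb E\sum_\tau(x^*_\tau-x_\tau)-3$. Some fixed instance attains this bound. In case (a), $4\le S\le2H$ and $\log S\ge W/8$. In case (b), $S\ge100H$. Lemma A.1 completes the proof. ∎

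### A.3 Lower Bounds for the Applications

**Corollary 4.2.** Take $S=4$, so that there are eight possible messages. In routing round $\tau$, introduce a resource $(a,\mu)$ for each address and message, and keep these 32 resources active through the next routing round. The routing user has unit demand, with value $\beta(U_\tau(a)+\eta\,\mathbf 1\{\mu=\mu_\tau(a)\})$ for the new resource $(a,\mu)$ and zero for the old ones. The selling user values only one good, active in her round alone, at $(1+\chi_\tau)/3$. At most 64 resources are active at once.

A policy at address $a$ offers only the eight new resources $(a,\cdot)$, at price $\beta/2$. The user buys $(a,\mu_\tau(a))$, so the inventory records the message. The policy reads from it the hint $z$, prices the good at $(1+z)/3-\beta$, and moves to the next address. The two policies start at the two designated addresses.

The simulation in Appendix A.2 applies with $\phi(a)=U_\tau(a)-\min_\mu P(a,\mu)/\beta$. It gives regret $\Omega(T/\log^{3/2}T)$. ∎

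**Corollary 4.3.** Use the track game with $H=T$ and addresses $0,\dots,S-1$ as actions, and draw all its bits in advance. The reward of an action is
$$(1-1/T)\cdot\text{bit}+\text{pointer}/(ST).$$
This number reveals exactly the bit and the pointer, so an automaton with $S$ states can follow a track. Use two such automata, starting at the designated addresses. Lemma A.1 gives regret $\Omega(T\log S/\log^{3/2}T)$, which is $\Omega(T/\sqrt{\log T})$ when $S\ge T^\delta$. ∎
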